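# Exact Quasi Many-body Localization in a Translation Invariant Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi many-body localization is the proposal that a clean quantum system can lose every spin polarization of wavevector $k$, but only after a time exponential in $1/k$. The evidence came from small ladders, and later work indicates that the effect does not survive there in the thermodynamic limit. We prove that it does occur, at infinite temperature and arbitrarily late times, in an explicit translation invariant chain with nearest neighbor interactions and finite on-site dimension. The polarization approaches $\ln(1+\kappa^2)/\kappa^2$ with $\kappa=k\xi\ln t$, uniformly in $k$, and the mean square displacement grows as $(\xi\ln t)^2$. All local observables diagonal in the product basis decorrelate, so none of them acts as quenched disorder.

---

Quenched disorder can bring transport to a halt [1]. Kagan and Maksimov suggested that the random configuration of a clean, interacting system might do the same [2], and the idea was later revived for mixtures of heavy and light particles [3,4].

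Yao, Laumann, Cirac, Lukin and Moore proposed an intermediate possibility [5]. In ladders of up to 24 spins, they found that an infinite temperature polarization of wavevector $k$ decays completely, on a time consistent with $\tau(k)\sim e^{1/(k\xi)}$. They named this behavior quasi many-body localization (qMBL) and noted that it corresponds to a mean square displacement growing as $\ln^2t$.

The published version of Ref. [5] treats this regime as a transient before diffusion. Rare region arguments and finite size analyses point the same way [6,7]. Simulations of the infinite ladder find no qMBL regime [8], and kinetic theory predicts diffusion at weak coupling [9].

Other models capture part of the proposal. Exponential scaling has been seen numerically in a quantum East chain [10]. Clean systems can be slow to all orders in a small parameter [11], and exactly frozen local variables can produce full localization [12]. The closest result is that of Balasubramanian *et al.* [13]. They prove exponentially long lower bounds on the relaxation time of particular density waves in a constrained chain, and support their eventual collapse by estimates and simulations. To our knowledge, the qMBL law for the equilibrium correlation function has not been established in any clean local Hamiltonian.

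In this Letter, we construct such a Hamiltonian and determine the full scaling function. Typical states contain walls that block the spins. A wall of strength $W$ opens only when a thermal fluctuation of length about $2W$, which we call a key, drifts past it. Long keys are exponentially rare, so the walls that survive to time $t$ have $W\gtrsim\ln t$. If the strengths have a $1/W$ tail, these walls are a distance of order $\ln t$ apart.

Consider a ladder with a spin-1/2 $\eta_j$ on one leg and a finite register on the other, with Hamiltonian

$$H=\sum_j \eta_j^+\eta_{j+1}^-\,U_{j,j+1}+\text{h.c.}\tag{1}$$

The gate $U_{j,j+1}$ permutes the basis states of two adjacent registers and depends only on the parity of $j$. Two rungs form one site $x$, so $H$ is a translation invariant nearest neighbor chain.

The registers of each site contain $M$ spins-1/2, with total spin $S_x$, together with other variables. The gates rearrange these spins in a way that depends only on the other variables, and never read them. In particular, $\sum_xS^z_x$ is conserved. Define

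$$C(x,t)=\frac{\langle S^z_x(t)S^z_0\rangle}{\langle (S^z_0)^2\rangle},\qquad D(k,t)=\sum_xe^{-ikx}C(x,t),$$

where $\langle\cdot\rangle$ is the normalized trace over the whole Hilbert space. Thus $D$ is the normalized polarization of Ref. [5]. We take $L\to\infty$ first. By the Lieb-Robinson bound [14], this limit exists and is independent of boundary conditions.

**Theorem.** *Let $q\ge3$ be an integer and let $\alpha>0$ solve $2^\alpha+3^\alpha=q$. There are a Hamiltonian of the form (1) and a constant $\xi>0$ such that, with $\lambda(t)=\xi(\ln t)^\alpha$, the following hold as $t\to\infty$.*

*(i) Uniformly in $|k|\le\pi$,*

$$D(k,t)=\mathcal F\big(k\lambda(t)\big)+o(1),\qquad \mathcal F(\kappa)=\frac{\ln(1+\kappa^2)}{\kappa^2}.\tag{2}$$

*(ii) $\sum_xx^2C(x,t)=(1+o(1))\,\lambda(t)^2$.*

*(iii) $\langle A(t)B\rangle\to\langle A\rangle\langle B\rangle$ for all local $A,B$ that are diagonal in the product basis.*

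Fix $0<\epsilon<1$, and let $\tau(k)$ be either the first or the last time at which $|D(k,t)|=\epsilon$. The function $\mathcal F$ decreases strictly from 1 to 0, and $D\to1$ as $k\to0$ on bounded time intervals. Hence $\tau(k)$ is finite for every $k\neq0$, and

$$\ln\tau(k)=(1+o(1))\left(\frac{\kappa_\epsilon}{\xi|k|}\right)^{1/\alpha}\quad(k\to0),\qquad \mathcal F(\kappa_\epsilon)=\epsilon .$$

For $q=5$ we have $\alpha=1$, which is the qMBL law. For $q=3,4$, relaxation is slower still.

Below, $c$ and $C$ denote positive constants independent of $t$, $k$ and $L$.

*Walls and keys*—We begin with a classical tape. Each cell $z\in\mathbb Z$ holds a spin, a color $\sigma_z\in\mathbb Z_q$, and scratch variables described below. Two colors are *dark* and have radices $r=2$ and $r=3$. The others are *bright* and have $r=0$. Define

$$W_z=1+r(\sigma_{z-1})W_{z-1},$$

which depends only on the dark run immediately to the left of $z$. The bond $(z,z+1)$ is a *$y$-wall* if $\sigma_z$ is dark and $W_z>y$.

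We use the Kesten-Goldie theorem [15] in the following form. Let $r_i\ge0$ be bounded, independent and identically distributed, with $\mathbb E r_i^\alpha=1$. Suppose that $\ln r_i$, given $r_i>0$, is not supported on any lattice $d\mathbb Z$. Then $y^\alpha\,\mathbb P(1+r_1+r_1r_2+\cdots>y)$ has a finite positive limit.

This applies to uniformly random colors because $\ln2/\ln3$ is irrational. The density of dark runs containing a $y$-wall is therefore

$$\varrho(y)=\frac2q\Big(1-\frac2q\Big)\mathbb P(W_0>y)=(c_q+o(1))\,y^{-\alpha}.\tag{3}$$

The bright cells cut the tape into independent stretches of geometric length, each containing a wall with probability proportional to $\varrho(y)$. The number of stretches before the first wall is thus geometric, which gives two facts:

- The distances from the origin to the nearest $y$-walls on the left and right, multiplied by $\varrho(y)$, converge to independent unit exponentials.
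- A given interval of $n$ cells has no $y$-wall with probability at most $Ce^{-cn/y^\alpha}$.

The strength of a wall is measured by a counter. There are two scratch tracks. On each, a cell holds a bit and one of nine characters: $\#$, $\circ$, the digits $0,1,2$, and the *heads* $\triangleright_\pm,\triangleleft_\pm$. Let $T$ shift the first track right and the second left. Everything else uses only the first track, whose bits we call $c_z$. The counter rules on cells $(z,z+1)$, with $r=r(\sigma_z)$, are

$$\begin{aligned}
\sigma_z\text{ dark:}\quad&\triangleright\,d\to\triangleleft\,(d+1)\ \ (d<r-1),\qquad \triangleright\,(r-1)\to\circ\,\triangleright,\qquad \circ\,\triangleleft\to\triangleleft\,0,\\
\sigma_z\text{ bright:}\quad&\#\,\triangleleft\to\#\,\triangleright .
\end{aligned}$$

In one step $u$, each $+$ head applies a rule forward and each $-$ head applies a rule backward. A head with no applicable rule reverses its sign.

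Call $z$ *armed* if cells $z,z+1,z+2$ read $\triangleleft_+\#\#$. Say that $z$ *fires* under the key $\ell$ if it is armed and, after $u^\ell$, cells $z,z+1$ read $\triangleright_+\#$.

**Lemma 1.** *The map $u$ is a reversible circuit of bounded depth. A cell $z$ can fire only if $\ell\ge2W_z-1$. If the dark run to its left has length $m$ and cells $z-m-1,\dots,z+2$ read*

$$\#\circ^m\triangleleft_+\#\#,\tag{4}$$

*then $z$ fires for $\ell=2W_z-1$.*

Lemmas 1, 3 and 4 are proved in the Supplemental Material. For each key $\ell\ge1$, define four moves $\Psi_{\ell,a}$:

- $a=0$: do nothing.
- $a=1$: apply $T$.
- $a=2$: at each firing $z$, cyclically permute the spins at $z-1,z,z+1$, in a direction set by $c_z$.
- $a=3$: at each firing $z$ with $\sigma_{z+1}$ bright, add $2c_z-1$ to $\sigma_z$.

The constraint in the last move is that of the East model [16].

The last two moves can be built from local operations. Armed cells are at least three apart. Let $G_a$ perform the cycle, or the constrained addition of 1, at every armed cell with $c_z=1$. Let $Y$ flip $c_z$ wherever cells $z,z+1$ read $\triangleright_+\#$, and put $Y_\ell=u^{-\ell}Yu^\ell$. Then

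$$\Psi_{\ell,a}=Y_\ell\,G_a^{-1}\,Y_\ell\,G_a\qquad(a=2,3).\tag{5}$$

Indeed, no counter rule reads the color of a cell followed by $\#$, so $G_a$ does not affect which bits $Y_\ell$ flips. Thus $G_a$ and $G_a^{-1}$ cancel except at firing cells, and all bits are restored. This is the standard way to compute with uninitialized bits [17]. Equation (5) also shows that all moves preserve the uniform measure.

**Lemma 2.** *If $\ell\le2y-1$, then $\Psi_{\ell,a}^{\pm1}$ preserves the set of $y$-walls and carries no spin across one.*

*Proof.* At a wall, $W_{z+1}>W_z>y$. Neither $z$ nor $z+1$ fires, so no spin crosses and $\sigma_z$ is unchanged. Each color on which $W_z$ depends has a dark right neighbor and is also unchanged. The inverse move fires at the same cells, so it too preserves walls. Hence no wall is created. ∎

*Hamiltonian dynamics*—The keys come from a *program*, which is a string over five letters: a dash and the four types $a$. A *block* is a type letter together with the dashes that follow it. Block $b$ has length $\ell_b$ and type $a_b$, and block 0 contains letter 0. In a uniformly random program, the types are uniform and independent of each other and of the lengths. For $b\ne0$, the lengths are independent with law

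$$p_\ell=4\cdot5^{-\ell}.$$

The program drifts past the tape. Inside each block the tape is folded five times, so that it meets equally many factors $u$ and $u^{-1}$. In this way every block executes a legal move, whatever the state of the other variables.

**Lemma 3.** *There are gates $U$ as in Eq. (1) whose brickwork circuit (even bonds, then odd bonds, in each period) has the following property. Its history from uniformly random data can be generated jointly with a uniformly random program and tapes $\omega_b$ such that:*

*(a) Given the program, each $\omega_b$ is uniform, and $\omega_{b+1}=\Psi_{\ell_b,a_b}\omega_b$.*

*(b) During period $n$, site $x$ processes the blocks meeting letters $n+M'x+O(1)$, where $M'$ is a constant. If $\ell$ is their greatest length, each spin at $x$ is a tape spin that enters and leaves these blocks within $O(\ell)$ cells of $Mx$.*

*(c) Which tape spin occupies which place at $x$ is determined by the block lengths, the types of these blocks, and the non-spin variables of the tape at either their entrance or their exit.*

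To pass from the circuit to $H$, we use the space-time clock construction [18,19]. Take a long open chain centered on the origin. Encode the $\eta$ configuration as heights on bonds, with $h_j-h_{j-1}=\pm1$ for $\eta_j$ up or down, and with $h_0=0$ initially. The heights specify a cut through the brickwork. Each term of $H$ moves this cut past one gate and applies that gate or its inverse.

The product of the gates between two cuts $h,h'$ does not depend on the sequence of moves joining them. Thus $\langle h'|e^{-iHt}|h\rangle$ is this product times $\langle h'|e^{-iH_0t}|h\rangle$, where $H_0$ is the XY chain obtained by setting $U=1$. For diagonal observables,

$$\langle A(t)B\rangle=\mathbb E\big[A\big(h',w(h')\big)\,B\big(h,w(h)\big)\big].\tag{6}$$

Here $h$ is uniform, and $h'$ is drawn with probability $|\langle h'|e^{-iH_0t}|h\rangle|^2$. The register values $w$ on the two cuts are read from an *independent* circuit history.

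Tag a uniformly chosen register spin at site 0 on the cut $h$, and let $X$ be the site at which its worldline meets $h'$. The spin values are independent of each other and of the worldlines, so

$$C(x,t)=\mathbb P(X=x).$$

The number of periods elapsed at the origin is $\nu=(h'_0-h_0)/2$.

**Lemma 4.** *For $t\ge1$ and all sufficiently large $L$, $\ \mathbb E\nu^2\le t$ and $\max_n\mathbb P(\nu=n)\le Ct^{-1/2}$.*

*Long-time dynamics*—Of order $\sqrt t$ keys pass the origin, so the strongest wall they can open has $W\approx\ln t/(4\ln5)$. Accordingly, set

$$\Lambda=\ln t,\qquad y=\frac{\Lambda}{4\ln5},\qquad y_\pm=(1\pm\Lambda^{-1/2})\,y,\qquad R=\lceil\Lambda^{\alpha+5}\rceil .$$

We write w.h.p. for a probability tending to one as $t\to\infty$, uniformly in sufficiently large $L$. Let $I$ be the interval of cells between the nearest $y_+$-walls on the two sides of the origin in $\omega_0$. We show that the tagged spin stays in $I$ and becomes uniformly distributed there.

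First consider confinement. The following hold w.h.p.:

1. $2R^2\le|\nu|\le\Lambda\sqrt t$, by Lemma 4.
2. Every block meeting the letters $[-2\Lambda\sqrt t,2\Lambda\sqrt t]$ has length at most $2y_+-1$. The failure probability is at most $C\Lambda\sqrt t\,5^{-2y_+}=C\Lambda e^{-\sqrt\Lambda/2}$.
3. Every block within $2R^2$ letters of $0$ or $\nu$ has length $O(\ln\Lambda)$.
4. Both ends of $I$ lie at distances between $\Lambda^{\alpha/2}$ and $\Lambda^{\alpha+1}$ from the origin.

By Lemma 2, the interval $I$ and the set of spins in it are the same for all blocks in item 2. By items 3 and 4 and Lemma 3(b), the tagged spin belongs to this set.

While passing through these blocks, the spins of $I$ remain at sites $|x|\le R$. Over those sites, the cut $h'$ lies within $R+2$ periods of $\nu$. The spins therefore meet $h'$ in blocks near letters $\nu+O(R)$, which are short by item 3.

Number the spin slots of the chain by integers $s$, with $x=\lfloor s/M\rfloor$. On $h'$, the spins of $I$ occupy $|I|$ distinct slots within $O(\ln\Lambda)$ of $I$. Hence

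$$\text{the set of these slots differs from }I\text{ by }O(\ln\Lambda)=o(|I|)\text{ elements.}\tag{7}$$

Next consider equilibration. We take $\nu>0$. The case $\nu<0$ is identical, with the blocks read backward and the moves inverted.

Let $\theta_b$ be the non-spin part of $\omega_b$, and let $Z_b$ be the cell of the tagged spin. Condition on the clock and the block lengths, and define

$$f_b(\theta,z)=\mathbb P(Z_b=z\mid\theta_b=\theta),\qquad\|f\|^2=\int d\theta\sum_zf(\theta,z)^2,$$

where $d\theta$ is the uniform measure. Then $\|f_b\|\le1$. The moves act on pairs $(\theta,z)$ and preserve this norm.

By Lemma 3(c), there is a constant $b_0$ such that, for $b\ge b_0$, the cell $Z_b$ is determined by $\theta_b$, the earlier blocks and the choice of tag. The type $a_b$ is then independent of $(\theta_b,Z_b)$, so

$$f_{b+1}=\frac14\sum_af_b\circ\Psi_{\ell_b,a}^{-1}.$$

The four terms have equal norm, and one of them is $f_b$ itself. Therefore

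$$\|f_b\|^2-\|f_{b+1}\|^2\ge\frac1{16}\sum_a\|f_b\circ\Psi_{\ell_b,a}-f_b\|^2 .$$

The length $\ell_b$ is independent of $f_b$. Averaging over lengths and summing over $b$ gives

$$\sum_{b\ge b_0}\mathbb E\,\mathcal E(f_b)\le16,\qquad \mathcal E(f)=\sum_{\ell,a}p_\ell\,\|f\circ\Psi_{\ell,a}-f\|^2 .$$

Let $b_1$ be the block containing letter $\nu-R^2$. W.h.p. $b_1\ge b_0$, and we restrict all expectations to this event. Given the lengths, Lemma 4 shows that $\mathbb P(b_1=b)\le C\ell_bt^{-1/2}$. The function $f_b$ depends on the clock only through finitely many initial spins near the origin. Summing over their possible values, we obtain

$$\mathbb E\,\mathcal E(f_{b_1})\le Ct^{-1/2}\sum_{b\ge b_0}\mathbb E\big[\ell_b\,\mathcal E(f_b)\big]\le Ct^{-1/2}.\tag{8}$$

Write $f=f_{b_1}$. For $\ell\le2y_-$ we have $p_\ell\ge t^{-1/2}e^{\sqrt\Lambda/2}$, and so

$$\mathbb E\,\|f\circ\Psi_{\ell,a}-f\|^2\le Ce^{-\sqrt\Lambda/2}.\tag{9}$$

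These keys suffice to open every bond inside $I$. By Eq. (3), $\mathbb P(y_-<W_0\le y_+)=o(\Lambda^{-\alpha})$. Since $|I|/\Lambda^\alpha$ is bounded in probability, w.h.p. no bond inside $I$ is a $y_-$-wall. Each such bond $(z,z+1)$ then has an endpoint $z'$ with $W_{z'}\le y_-$: take $z'=z$ if $\sigma_z$ is dark, and $z'=z+1$ otherwise.

The dark run to the left of $z'$ has length $m\le\log_2y_-$. The word (4) thus has probability $9^{-m-4}\ge c\Lambda^{-3.2}$, independently of the colors. Testing $\lfloor R/(m+4)\rfloor$ disjoint windows shows that some shift $T^p$ with $0\le p\le R$ brings this word into position, except with probability $e^{-\Lambda}$. W.h.p. such a shift exists for every bond inside $I$.

For this $p$ and $\ell=2W_{z'}-1$, the map

$$\Theta_{p,\ell}=T^{-p}\,\Psi_{\ell,2}\,T^p$$

leaves $\theta_{b_1}$ unchanged and sends one end of the bond to the other. Put $\rho(z)=f(\theta_{b_1},z)$. Every squared difference $|\rho(z+1)-\rho(z)|^2$ inside $I$ is then at most

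$$\sum_{p\le R}\ \sum_{\ell\le2y_-}\ \sum_{z''}\big|(f\circ\Theta_{p,\ell}-f)(\theta_{b_1},z'')\big|^2 .$$

By Eq. (9) and the triangle inequality, this sum has expectation at most $CR^3\Lambda e^{-\sqrt\Lambda/2}$. W.h.p., all the differences are therefore below $R^{-3}$. Moreover, $|I|\le R$ w.h.p., and confinement gives $\mathbb E\rho(I)\to1$. It follows that

$$\sum_z\Big|\rho(z)-\frac{\mathbf 1_I(z)}{|I|}\Big|\to0\quad\text{in probability.}\tag{10}$$

*Polarization decay*—Condition on the clock, the lengths, $\theta_{b_1}$, and the types from $b_1$ onward. The law of $Z_{b_1}$ is still $\rho$. By Lemma 3(c), the slot in which each spin of $I$ meets $h'$ is now fixed. Equations (7) and (10) give, uniformly in $k$,

$$D(k,t)=\mathbb E\Big[\frac1{|I|}\sum_{s\in I}e^{-ik\lfloor s/M\rfloor}\Big]+o(1).\tag{11}$$

Define $\xi=[Mc_q(4\ln5)^\alpha]^{-1}$, so that $M\lambda(t)\varrho(y_+)\to1$. Then $X/\lambda(t)$ converges in law to a uniform point of $(-E_1,E_2)$, where $E_1,E_2$ are independent unit exponentials. The length $v=E_1+E_2$ has density $ve^{-v}$, and given $v$, the origin is uniform in the interval. The limiting characteristic function is

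$$\int_0^\infty ve^{-v}\,\frac{2(1-\cos\kappa v)}{\kappa^2v^2}\,dv=\frac{\ln(1+\kappa^2)}{\kappa^2}.$$

Convergence is uniform for $|k|\lambda\le K$, for each fixed $K$. For $|k|\lambda>K$, the geometric sum in Eq. (11) has modulus at most $\min\{1,C\lambda/(K|I|)\}$. As $K\to\infty$, the expectation of this bound tends to zero uniformly in large $t$, and so does $\mathcal F(K)$. This proves (i).

The limiting law has unit second moment. Part (ii) thus requires only a bound on the fourth moment, and part (iii) follows from Eq. (8) and the ergodicity of the moves. Both are proved in the Supplemental Material.

*Discussion*—Reference [5] takes translation invariant MBL to mean that $\tau(k)$ diverges with system size at fixed $k$. The chain constructed here is not localized in that sense, since every $\tau(k)$ is finite in the infinite system. Nor does it cross over to diffusion or to any power law. By (iii), the walls themselves melt, in contrast to the frozen variables of Ref. [12].

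The construction has limits. Its on-site dimension is very large and its gates are finely tuned, and we claim no stability under generic perturbations. The $\eta$ spins move ballistically. The program is conserved up to translation, so the Hilbert space is fragmented. We make no claim about entanglement growth, the spin glass susceptibility, or the particular ladder of Ref. [5].

In summary, the qMBL law $\ln\tau(k)\propto1/|k|$ holds as an exact asymptotic law in a clean nearest neighbor chain at infinite temperature. Locality, translation invariance and the decay of local diagonal memory therefore do not force a conserved spin to spread as any power of time.

---

# Supplemental Material

## Counter details

Counters and single-head zones have been used before to slow propagation in cellular automata [20]. Here we prove Lemma 1 for arbitrary scratch data.

Let $g_z$ exchange the left side of each rule, carrying sign $+$, with its right side, carrying sign $-$. In any pair on which $g_z$ acts, the left character belongs to $\{\circ,\#,\triangleright_+,\triangleleft_-\}$. The right character belongs to the complementary set $\{0,1,2,\triangleleft_+,\triangleright_-\}$. This holds both before and after the exchange.

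Active pairs therefore never overlap, and the involutions $g_z$ commute. The step $u$ is $\prod_zg_z$ followed by the reversal of all signs, so it is a circuit of bounded depth.

The *zone* of a head consists of the head, the maximal string of $\circ$'s on its left, and the maximal string of digits on its right. Zones are disjoint, and a rule alters only the zone of its own head. A zone never begins with a digit or ends with $\circ$, so it cannot acquire cells from a neighboring zone. Thus zones keep their positions and evolve independently.

Let $z$ be armed. Its head moves left over dark cells carrying $\circ$, writing zeros. If the first cell not of this kind is anything other than a bright $\#$, the head reverses, returns to $z$, and reverses again. It never becomes $\triangleright$, so $z$ cannot fire. In the remaining case, the cells read as in Eq. (4).

We claim that the head then first appears at $z$ as $\triangleright_+$ after $2W_z-1$ steps, with the cells to its left restored. We use induction on $m$, noting that no cell to the right of $z$ is read in this time.

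For $m=0$, the bright rule takes one step. For $m>0$, put $r=r(\sigma_{z-1})$. The head takes one step left and performs $r$ excursions from $z-1$, separated by $r-1$ increments of the digit at $z$. It then takes one step right. The total is

$$1+r(2W_{z-1}-1)+(r-1)+1=2W_z-1 .$$

This proves Lemma 1. ∎

## Construction of the gates

We prove Lemma 3 by building a reversible cellular automaton and then writing it as a brickwork circuit.

Each automaton site holds one program letter and five *stations*. A conveyor visits the stations of a block in five passes, running right, left, right, left and right. It then enters the next block. With $G_0=G_1=1$, the stations apply the following maps.

| Pass | Map at each station | Additional maps |
|---|---|---|
| 1 | $u$ | $G_a$ beforehand at the first site; $Y$ afterward at the last |
| 2 | $u^{-1}$ | none |
| 3 | $u$ | $G_a^{-1}$ beforehand at the first site; $Y$ afterward at the last |
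| 4 | $u^{-1}$ | none |
| 5 | identity | $T$ at the first site if $a=1$ |

By Eq. (5) and $Y_\ell^2=1$, the product over a block is $\Psi_{\ell,a}$. The first site of a block carries its type, and the last site is followed by a type letter. Both the map at a station and the routing of the conveyor are therefore determined locally.

Only finitely many station maps occur, and each is a circuit of bounded depth. This includes $T$, which is a product of two layers of swaps between the tracks. Group the tape cells into *packets* much longer than the light cones of these circuits, with a length divisible by their spatial periods.

For a given station map, collect the gates that straddle a packet boundary, together with all later gates that depend on them, into one gate $\gamma_2$ on two adjacent half packets. The remaining gates form a gate $\gamma_1$ on each packet. The station map is a row of $\gamma_1$ followed by a row of $\gamma_2$.

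A station holds a rear packet and a front packet. In one conveyor step, it applies $\gamma_1$ to the rear packet and then $\gamma_2$ to the boundary between the two. All packets then advance one place. A packet leaving the station has received $\gamma_1$ and both adjacent gates $\gamma_2$. The outgoing stream is thus the station map applied to the incoming stream.

One period of the automaton consists of ten conveyor steps, followed by a translation of everything one site to the left. This map is translation invariant, and both it and its inverse have finite range.

Number the conveyor places so that the block beginning at letter $i$ begins at place $10i$. After $n$ periods, packet $p$ is at place $p+10n$, in the block containing letter $\lfloor p/10\rfloor+n$. Since the letters have moved $n$ sites to the left, the packet lies within one block length of site $p/10$.

Its contents are determined by that block and by $O(\ell)$ packets of the tape at the entrance or exit of the block. Within a block, spins change tape cells only through $G_2^{\pm1}$, and hence by at most four cells. This gives (b) and (c) for the automaton.

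For (a), draw the program and $\omega_0$ uniformly, and define all other tapes by applying the station maps in order. The conveyor contents at any time are the values on a slanted cut through this circuit. Any finite set of wires on that cut is reached from a horizontal cut through finitely many bijective gates. These wires are therefore independent and uniform, given the program. We have thus generated the history of the automaton from uniform data.

It remains to obtain a brickwork. In one period, the spins undergo a permutation of bounded displacement, determined locally by the other variables. Its net flux through each bond is zero, since the conveyor carries ten packets to the right and the translation carries ten to the left.

Divide the lattice into long groups. At each group boundary, exchange the spins due to cross rightward with the equally many due to cross leftward, in order. Then complete the permutation within each group. These are local gates controlled by the non-spin variables.

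The non-spin variables evolve under a reversible automaton $\mathcal U$ of their own. Following Ref. [21], add a second copy of them, and let $V=\prod_iV_i$ swap the copies site by site. Then

$$\mathcal U\times\mathcal U^{-1}=V\prod_i\big[(\mathcal U^{-1}\times1)\,V_i\,(\mathcal U\times1)\big].$$

The bracketed factors are commuting local permutations, so this is a circuit of bounded depth. The second copy evolves independently and has no effect on the spins.

Apply this circuit after the spin permutation. Regrouping as for $\gamma_1,\gamma_2$ gives a brickwork with two rows, which defines the even and odd gates $U$. One site of $H$ contains a fixed number $M'$ of automaton sites. The regrouping changes positions and dependencies only by bounded amounts, which proves Lemma 3. ∎

## Clock statistics

Under the Jordan-Wigner transformation, $\nu$ is the number of free fermions transferred across the central bond. Let $P$ be the single particle projector on the left half, and put $\Gamma=\|P(t)-P\|_{\rm HS}^2$. At infinite temperature, Wick's theorem gives $\mathbb E\nu^2=\Gamma/4$. The counting statistics formula [22] reads

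$$\mathbb E\,e^{i\phi\nu}=\det\frac{1+e^{i\phi P(t)}e^{-i\phi P}}2 .$$

Each eigenvalue $\zeta$ of the unitary $e^{i\phi P(t)}e^{-i\phi P}$ satisfies $|(1+\zeta)/2|\le e^{-|1-\zeta|^2/8}$. Also, $\sum_\zeta|1-\zeta|^2=4\Gamma\sin^2(\phi/2)$. Therefore

$$|\mathbb E\,e^{i\phi\nu}|\le e^{-(\Gamma/2)\sin^2(\phi/2)},$$

and Fourier inversion gives $\mathbb P(\nu=n)\le C\Gamma^{-1/2}$.

As $L\to\infty$, $\Gamma\to\sum_n|n|J_n(2t)^2$, where $J_n$ is a Bessel function. The probability distribution $J_n(2t)^2$ has second moment $m_2=2t^2$ and fourth moment $m_4=6t^4+2t^2$. By Hölder's inequality, its first absolute moment lies between $m_2^{3/2}/m_4^{1/2}$ and $m_2^{1/2}$. For $t\ge1$ it therefore lies between $t$ and $\sqrt2\,t$. This proves Lemma 4. ∎

## Mean square displacement

Since $X/\lambda(t)$ converges in law, part (ii) follows once we show that $\mathbb EX^4\le C\Lambda^{4\alpha}$.

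Let $\ell'$ be the greatest length of a block within $2R^2$ letters of $0$ or $\nu$. It is independent of $\omega_0$, and $\mathbb E\ell'^4\le C(\ln\Lambda)^4$. Let $I^*$ be the interval bounded by the nearest $(30\Lambda)$-walls outside $[-C\ell',C\ell']$. The exponential bound on wall spacings gives $\mathbb E|I^*|^4\le C\Lambda^{4\alpha}$.

Outside an event of probability at most $Ct^{-19}$, all of the following hold:

- $|\nu|\le t^{10}$;
- no block meeting the letters $[-2t^{10},2t^{10}]$ is longer than $30\Lambda$;
- $|I^*|\le R$.

The confinement argument of the main text then gives $|X|\le C|I^*|$.

For the exceptional event, we use the Lieb-Robinson bound $C(x,t)\le Ce^{Ct-|x|}$, which gives $\mathbb EX^8\le Ct^8$. By the Cauchy-Schwarz inequality, this event contributes at most $Ct^{4-19/2}$ to $\mathbb EX^4$. This proves (ii). ∎

## Decay of local correlations

We first show that a square integrable function $g$ of the tape, invariant under all moves, is constant. Invariance under $T$ makes $g$ independent of the scratch tracks, because their shift is ergodic.

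Compare a scratch configuration containing the word (4) at $z$ with the one obtained by reversing the sign of that head. For $\ell=2W_z-1$, their sets of firing cells differ only at $z$. Invariance holds for almost every scratch configuration, and hence for almost every such pair. Thus $g$ is invariant under a *single* three-cycle of spins at $z$. It is also invariant under a single change of $\sigma_z$ whenever $\sigma_{z+1}$ is bright.

Almost surely there is a bright cell to the right of $z$. Working leftward from it, we can brighten the intervening cells, change $\sigma_z$, and restore those cells in reverse order. So $g$ is invariant under all finite changes of color, and Kolmogorov's zero-one law makes it independent of the colors.

The three-cycles generate all finite even permutations of the spins. Any transposition can be made even by also exchanging two equal spins. The Hewitt-Savage zero-one law now shows that $g$ is constant.

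Suppose that $g_n$ is bounded in $L^2$ and $\mathcal E(g_n)\to0$, with the norm in $\mathcal E$ now that of $L^2$ on tapes. Every weak limit of $g_n$ is invariant, and hence constant. For each fixed $\varphi\in L^2$, therefore,

$$\int\varphi\,g_n-\int\varphi\int g_n\to0.\tag{S1}$$

Now let $B_0$ and $A_\nu$ be local functions of the automaton at periods $0$ and $\nu>0$. Negative $\nu$ is again symmetric. Condition on the block lengths and on $\nu$, and put $g_b(\omega)=\mathbb E[B_0\mid\omega_b=\omega]$. Beyond a fixed block, $g_b$ obeys the same recursion as $f_b$.

Let $b_1$ now be the block containing letter $\nu-C$, with $C$ larger than the range of $A$. The derivation of Eq. (8) gives $\mathcal E(g_{b_1})\to0$ in probability.

The observable $A_\nu$ depends only on $\omega_{b_1}$ and on the blocks from $b_1$ onward. The conditional expectation of $A_\nu B_0$ is thus $\int\varphi\,g_{b_1}$, where $\varphi(\omega)=\mathbb E[A_\nu\mid\omega_{b_1}=\omega]$. Outside an event of arbitrarily small probability, the nearby blocks have bounded length, so $\varphi$ belongs to a fixed finite list. By Eq. (S1), the conditional correlation factorizes as $t\to\infty$.

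The conveyor contents are uniform given the program. The two factors therefore depend only on the positions of dashes near letters $0$ and $\nu$, respectively, and are independent for large $|\nu|$. Hence the connected correlation of the automaton at period $\nu$ tends to zero in probability. The same holds for the independent second copy. Expanding in products of functions of the two copies extends it to the full brickwork.

Finally, apply this to Eq. (6). Given the clock, $A$ and $B$ are local functions of the brickwork at periods $\nu$ and $0$, drawn from finite lists. Thus $\langle A(t)B\rangle$ differs by $o(1)$ from the XY chain correlation of their averages over the registers.

These averages are polynomials in finitely many $\eta^z_j$. By Wick's theorem, each term of their connected correlation contains a propagator of modulus $|J_n(2t)|$ with $n$ fixed, which tends to zero. This proves (iii). ∎
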